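\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hn}{\mathcal{H}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Large moments in the hyperelliptic ensemble]{Large complex moments of $L(1,\chi_D)$ over function fields, with applications to class numbers and the least non-residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ vary over the monic square-free polynomials of degree $n$ over $\F_q$, with $q$ odd. Lumley computed the complex moments of $L(1,\chi_D)$ of order $|z|\ll n/(\log n\log\log n)$. We obtain the asymptotic formula, with a power saving, for $|\re z|\le(1+\delta)\ln|D|/\ln 4$ and $|\im z|\le cn\log n$. After $|D|^{1/2+\varepsilon}$ discriminants are removed, it holds for $|z|\le cn\log n$, and this range is best possible up to the value of $c$. The main new ingredient is a bound for character sums far beyond the range of Weil's theorem, proved by a Lefschetz argument on a product of projective lines. It also shows that every $\chi_D$ has a non-residue of degree at most $(1+o(1))\log_q n$. This is optimal, and is half of the bound given by the Riemann Hypothesis.
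\end{abstract}

\maketitle

\section{Introduction}

By the class number formula, the size of the class group of a quadratic field is governed by the value at $1$ of a quadratic $L$-function. Granville and Soundararajan \cite{GS} studied these values over $\mathbb{Q}$ by comparing their complex moments with those of a random Euler product. Lumley \cite{Lu} carried this out over function fields, where earlier work, beginning with Hoffstein and Rosen \cite{HR}, had dealt with the mean value. Large moments are sensitive to rare values, and our aim is to find how large a moment the random model still predicts.

The following notation is fixed throughout. Let $q$ be an odd prime power and $\mathbb{A}=\F_q[T]$. We write $\log$ for the logarithm to base $q$, $\log_2=\log\log$, and $\ln$ for the natural logarithm. The letter $P$ denotes a monic irreducible, $|f|=q^{\deg f}$, and $\zeta_{\mathbb{A}}(2)=q/(q-1)$. Let $\hn$ be the set of monic square-free polynomials of degree $n$, and for $D\in\hn$ put $\chi_D=\left(\frac{D}{\cdot}\right)$. Implied constants may depend on $q$ and $\varepsilon$.

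Let $\X(P)$ be independent random variables, equal to $0$ with probability $1/(|P|+1)$ and otherwise equally likely to be $1$ or $-1$. Extend $\X$ completely multiplicatively, set $L(1,\X)=\prod_P(1-\X(P)/|P|)^{-1}$, and put
\[
\M(z)=\E\big(L(1,\X)^z\big)=\sum_{f\text{ monic}}\frac{d_z(f^2)}{|f|^2}\prod_{P\mid f}\Big(1+\frac1{|P|}\Big)^{-1},
\]
where $d_z$ is the generalized divisor function. For $q\equiv1\pmod 4$, \cite[Theorem 1.1]{Lu} approximates the mean of $L(1,\chi_D)^z$ over $\hn$ by $\M(z)$, with a saving of $n^{-11}$, in the range
\[
|z|\le\frac{n}{260\log n\,\ln\log n}.
\]
Our first result enlarges this range and saves a power of $|D|=q^n$.

\begin{thm}\label{main}
There are an absolute constant $\delta>0$ and a constant $c=c(q)>0$ such that, for $n$ large,
\begin{equation}\label{formula}
\frac1{|\hn|}\sum_{D\in\hn}L(1,\chi_D)^z=\M(z)+O\big(q^{-cn}\M(\re z)\big)
\end{equation}
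uniformly in the region
\[
|\re z|\le(1+\delta)\frac{\ln q}{\ln 4}\,n,\qquad |\im z|\le cn\log n.
\]
\end{thm}

For real $z$ the error in \eqref{formula} is a relative error. Since $\M$ has complex zeros, we measure the error in general against $\M(\re z)$, as in \cite[Theorem 3]{GS} and \cite[Section 5]{Lu}.

The true range of \eqref{formula} is tied to the extreme values of $L(1,\chi_D)$. The open part of \cite[Conjecture 1.5]{Lu} asserts that for all $D\in\hn$
\begin{equation}\label{conj}
\frac{\zeta_{\mathbb{A}}(2)e^{-\gamma}}{\log n+\log_2n+O(1)}\le L(1,\chi_D)\le e^{\gamma}\big(\log n+\log_2n+O(1)\big).
\end{equation}

\begin{thm}\label{range}
Let $n$ be large.
\begin{enumerate}[\upshape(i)]
\item For each $\varepsilon>0$ there are $c>0$ and a set $\mathcal{E}_n\subset\hn$, with $|\mathcal{E}_n|\le q^{(1/2+\varepsilon)n}$, such that \eqref{formula} holds for $|z|\le cn\log n$ when $\mathcal{E}_n$ is omitted from the sum.
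\item There is $C=C(q)$ such that, whichever set is omitted, \eqref{formula} fails for some real $z$ with $0<z\le Cn\log n$.
\item With nothing omitted, \eqref{formula} holds in a range $|z|\le cn\log n$, for some $c>0$, if and only if \eqref{conj} is true.
\end{enumerate}
\end{thm}

Part (i) should be compared with three earlier results. Over $\mathbb{Q}$, for discriminants up to $x$ and under the Generalized Riemann Hypothesis (GRH), Granville and Soundararajan \cite[Theorem 3]{GS} reach $|z|\le10^{-3}\ln x$ outside an exceptional set. Also under GRH, Dong and Wang \cite[Proposition 2.1]{DW} recently reached $|z|\le c\ln x\ln\ln x$ outside a set of size $O(x^{24/25})$. Over $\F_q[T]$, Darbar \cite{Da} computed real moments of order up to a multiple of $n\log n$ for a short Euler product, and so extended the tail estimates of \cite{Lu}. Our proof of (i) follows the methods of \cite{Da,DW}.

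To put the exceptional set back one needs a bound for each individual $L(1,\chi_D)$. The Riemann Hypothesis (RH), proved here by Weil, gives Littlewood's bounds \cite[Proposition 1.4]{Lu}. These miss \eqref{conj} by a factor $2$, and they would allow only $\delta<0$ in Theorem \ref{main}. To go further we must control primes of degree below $2\log n$, where RH is silent. Let $N_+(e)$ and $N_-(e)$ count the $x\in\F_{q^e}$ for which $D(x)$ is, respectively, a non-zero square and a non-square in $\F_{q^e}$.

\begin{thm}\label{sums}
Let $D\in\hn$, $r\ge3$ and $c_r=(2^{r+3}r)^{-r}$. Let $d,j$ be positive integers with
\begin{equation}\label{hyp}
q^j\ge 2^r/c_r\qquad\text{and}\qquad q^{\lfloor d/r\rfloor}\ge 8r^2(n+1)^{1/(r-1)}+4rq^j.
\end{equation}
Then $\min(N_+(e),N_-(e))>c_rq^e$ for at least one $e\in\{d,d+j,\dots,d+(r-1)j\}$.
\end{thm}

Weil's bound needs $q^e\gg n^2$, whereas Theorem \ref{sums} applies as soon as $q^e\gg_r n^{r/(r-1)}$.

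We do not prove \eqref{conj}, so the range $|z|\le cn\log n$ remains open for the complete family. The constants $c_r$ are small, and so is the resulting $\delta$.

\subsection{Applications}
RH shows that $\chi_D(P)=-1$ for some $P$ of degree at most $2\log n+O(1)$. This is the analogue of Ankeny's theorem \cite{An}; see \cite{Wa}. For this problem Theorem \ref{sums} removes the factor $2$ completely.

\begin{cor}\label{nonres}
Let $n$ be large. For every $D\in\hn$ there are irreducibles $P_+$ and $P_-$ with $\chi_D(P_\pm)=\pm1$ and
\[
\deg P_\pm\le\log n+O\big((\log n)^{3/4}\big).
\]
\end{cor}

The main term is best possible, since some $D\in\hn$ have $\chi_D(P)=1$ whenever $\deg P\le\log n+\log_2n-O(1)$; see \cite[Lemma 6.1]{Lu} or the end of Section \ref{optimal}.

Let $h_D$ be the class number of $\mathbb{A}[\sqrt D]$ and $R_D$ its regulator. Artin's formulas \cite[(1.3) and Section 1.1]{Lu} state that $h_D=q^gL(1,\chi_D)$ if $n=2g+1$, and that $h_DR_D=q^{g+1}L(1,\chi_D)/(q-1)$ if $n=2g+2$. Theorem \ref{main} therefore gives the following at once.

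\begin{cor}
Let $z$ be as in Theorem \ref{main}. If $n=2g+1$, then
\[
\frac1{|\hn|}\sum_{D\in\hn}h_D^z=q^{gz}\Big(\M(z)+O\big(q^{-cn}\M(\re z)\big)\Big).
\]
If $n=2g+2$, the same holds with $h_DR_D$ in place of $h_D$ and $q^{g+1}/(q-1)$ in place of $q^g$.
\end{cor}

The paper is arranged as follows. Section \ref{prelim} collects estimates for primes, for the random model and for sums over $\hn$. Section \ref{moments} proves Theorem \ref{range}(i). Section \ref{beyond}, which is independent of Section \ref{moments}, proves Theorem \ref{sums}. Section \ref{proofs} deduces Theorem \ref{main} and Corollary \ref{nonres}, and Section \ref{optimal} completes the proof of Theorem \ref{range}.

\section{Preliminaries}\label{prelim}

\subsection{Background for function fields}
We refer to \cite{Ro} and \cite[Section 2]{Lu} for the facts in this subsection. Let $\pi_q(m)$ and $\Pi_q(m)$ count the irreducibles of degree $m$ and of degree at most $m$. Then $\pi_q(m)\le q^m/m$ and $\pi_q(m)\asymp\Pi_q(m)\asymp q^m/m$. Mertens' theorem gives
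\begin{equation}\label{mertens}
\prod_{\deg P\le m}\Big(1-\frac1{|P|}\Big)^{-1}=e^\gamma m+O(1),\qquad
\prod_{\deg P\le m}\Big(1+\frac1{|P|}\Big)=\frac{e^\gamma m}{\zeta_{\mathbb{A}}(2)}+O(1).
\end{equation}
If $\psi$ is a non-principal character modulo $f$, then RH gives
\begin{equation}\label{RH}
\sum_{\deg P=e}\psi(P)\ll q^{e/2}\deg f.
\end{equation}
For $D\in\hn$ put $a_e=N_+(e)-N_-(e)=\sum_{\deg f=e}\Lambda(f)\chi_D(f)$, where $\Lambda$ is the von Mangoldt function. Again by RH,
\begin{equation}\label{weil}
|a_e|\le nq^{e/2},\qquad \ln L(1,\chi_D)=\sum_{e\ge1}\frac{a_e}{eq^e},
\end{equation}
and the Euler product for $L(1,\chi_D)$ converges when ordered by degree.

\subsection{The random model}
For $w\in\{0,\pm1\}$ we have
\[
-\ln(1-w/|P|)=\alpha_Pw+\beta_Pw^2,
\]
where $\alpha_P,\beta_P>0$ depend only on $|P|$, $\alpha_P+\beta_P\le2/|P|$ and $\beta_P\le|P|^{-2}$. Write $E_P(z)=\E\big((1-\X(P)/|P|)^{-z}\big)$, so that $\M(z)=\prod_PE_P(z)$. For real $\s$ put
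\[
V_m(\s)=\prod_{\deg P\le m}\ \max_{\pm}\Big(1\pm\frac1{|P|}\Big)^{-\s}.
\]

\begin{lem}\label{model}
For real $\s$ and $m\ge1$,
\[
3^{-\Pi_q(m)}e^{-|\s|q^{-m}}\le\frac{\M(\s)}{V_m(\s)}\le\exp\Big(O\Big(\frac{\s^2+|\s|}{mq^m}\Big)\Big).
\]
\end{lem}

\begin{proof}
Each of the values $\pm1$ has probability at least $1/3$. Hence $E_P(\s)$ lies between one third of $\max_\pm(1\pm1/|P|)^{-\s}$ and that maximum. We use this for $\deg P\le m$. For the other primes, Jensen's inequality and the symmetry of $\X(P)$ give
\[
e^{-|\s|\beta_P}\le E_P(\s)\le e^{|\s|\beta_P}\cosh(\s\alpha_P).
\]
It remains to note that $\sum_{\deg P>m}|P|^{-2}\le 1/(mq^m)$.
\end{proof}

\subsection{Sums over $\hn$}
Take variables $w(P)$, and define $w(f)$ by complete multiplicativity. For a polynomial $Q(w)=\sum_fc_fw(f)$ put $\|Q\|_1=\sum_f|c_f|$, and call $\max\{\deg f:c_f\ne0\}$ its \emph{weight}. This norm is submultiplicative, and it bounds both $|Q(\chi_D)|$ and $|Q(\X)|$. The next lemma is essentially \cite[Lemmas 1 and 2]{Da}.

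\begin{lem}\label{orth}
Uniformly for $Q$ of weight at most $N=n(\log n)^2$,
\[
\frac1{|\hn|}\sum_{D\in\hn}Q(\chi_D)=\E\,Q(\X)+O\big(\|Q\|_1\,q^{-n/2+o(n)}\big).
\]
\end{lem}

\begin{proof}
We may take $Q=w(f)$. The character $\psi=\left(\frac{\cdot}{f}\right)$ is principal exactly when $f$ is a square, and $\sum_{D\in\hn}\chi_D(f)$ is the coefficient of $u^n$ in
\[
F(u)=\prod_P\big(1+\psi(P)u^{\deg P}\big).
\]
Fix a small $\eta>0$ and apply Cauchy's formula on the circle $|u|=q^{-1/2-\eta}$.

If $f$ is not a square, then by \eqref{RH} the function $F$ is holomorphic on and inside this circle, where
\[
\ln|F(u)|\ll_\eta1+\sum_{e\ge1}\min(q^e,Nq^{e/2})q^{-(1/2+\eta)e}\ll_\eta N^{1-2\eta}=o(n).
\]
If $f$ is a square, then
\[
F(u)=\frac{1-qu^2}{1-qu}\prod_{P\mid f}\big(1+u^{\deg P}\big)^{-1}.
\]
This is also at most $e^{o(n)}$ in modulus on the circle, since $\sum_{P\mid f}|P|^{-1/2}\ll\sqrt N$. The pole at $u=1/q$ contributes $|\hn|\prod_{P\mid f}(1+1/|P|)^{-1}=|\hn|\,\E\,\X(f)$. As $\eta$ is arbitrary, the lemma follows.
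\end{proof}

\section{Complex moments outside an exceptional set}\label{moments}

We may assume $\varepsilon\le1/10$, and we put $\theta=\varepsilon/20$. Let $M$ be the largest integer with $12^{\Pi_q(M)}\le q^{n/10}$. Then
\begin{equation}\label{M}
q^M\asymp nM,\qquad M=\log n+\log_2n+O(1),\qquad 3^{\Pi_q(M)}\le q^{n/20}.
\end{equation}

\subsection{The exceptional set}
For $s\ge1$ let
\[
B_s(w)=\frac1{\pi_q(M+s)}\sum_{\deg P=M+s}w(P).
\]
Call a sequence $w$ with values in $\{0,\pm1\}$ \emph{exceptional} if $|B_s(w)|>q^{-\theta s}$ for some $s\ge s_0$, where $s_0$ is a large constant. Let $\mathcal{E}_n$ be the set of $D\in\hn$ for which $\chi_D$ is exceptional.

\begin{lem}\label{exc}
For $n$ large, $|\mathcal{E}_n|\le q^{(1/2+\varepsilon)n}$, and $\X$ is exceptional with probability $O(nq^{-n})$.
\end{lem}

\begin{proof}
Let $s\ge s_0$ and $J=\lceil 2n/s\rceil$. The $\X(P)$ are independent, symmetric and bounded by $1$, and $\pi_q(M+s)\gg nq^s/s$. So if $s_0$ is large enough,
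\[
\E\big(q^{\theta s}B_s(\X)\big)^{2J}\le\Big(\frac{2Jq^{2\theta s}}{\pi_q(M+s)}\Big)^J\le q^{-sJ/2}\le q^{-\max(n,s/2)}.
\]
Markov's inequality, summed over $s$, gives the second claim.

By \eqref{weil} we have $|B_s(\chi_D)|\le q^{-\theta s}$ for all $s>n$. For $s\le n$ we have $sJ\le3n$, so $(q^{\theta s}B_s)^{2J}$ has weight $O(nM)$ and norm at most $q^{6\theta n}$. By Lemma \ref{orth} its mean over $\hn$ is at most $q^{-n/2+6\theta n+o(n)}$. Summing over $s\le n$ gives the first claim.
\end{proof}

\subsection{Proof of Theorem \ref{range}(i)}
Let $|z|\le cn\log n$ with $c$ small, and write $\s=\re z$. We approximate $L(1,w)^z=\prod_P(1-w(P)/|P|)^{-z}$ by a polynomial, using the truncation by weighted degree of \cite{DW}.

For $\deg P\le M$, take the quadratic polynomial in $w(P)$ that agrees with $(1-w(P)/|P|)^{-z}$ at $0$ and $\pm1$. Let $F_z(w)$ be the product of these. It has weight $O(nM)$, and Lemma \ref{model} gives
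\[
\|F_z\|_1\le4^{\Pi_q(M)}V_M(\s)\ll q^{n/10}\M(\s).
\]
For the larger primes put $U_s(w)=\sum_{\deg P=M+s}(\alpha_Pw(P)+\beta_Pw(P)^2)$, and expand
\[
G(t)=\exp\Big(z\sum_{s\ge1}U_s(w)t^s\Big)=\sum_{i\ge0}C_i(w)t^i.
\]
The polynomial $C_i$ has weight at most $4Mi$. Since $\|U_s\|_1\le2/M$,
\[
\sum_{i\le n/10}\|C_i\|_1\le2^{n/10}\exp\Big(|z|\sum_{s\ge1}2^{-s}\|U_s\|_1\Big)\le2^{n/10}e^{2cn}\le q^{n/10}.
\]
Thus $Q_z=F_z\sum_{i\le n/10}C_i$ has weight $O(nM)$, and
\begin{equation}\label{Qnorm}
\|Q_z\|_1\ll q^{n/5}\M(\s).
\end{equation}

Suppose that $w$ is not exceptional. Then $U_s(w)\ll q^{-\theta s}/M$ for all $s\ge1$. Hence $G$ is holomorphic for $|t|<q^\theta$, and $|G(t)|=e^{O(cn)}$ for $|t|\le q^{\theta/2}$. Cauchy's estimate gives $|C_i(w)|\le e^{O(cn)}q^{-\theta i/2}$. As $L(1,w)^z=F_z(w)G(1)$, we obtain for small $c$
\begin{equation}\label{approx}
Q_z(w)=L(1,w)^z\big(1+O(\Delta)\big),\qquad \Delta=q^{-\theta n/30}.
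\end{equation}

By \eqref{Qnorm} and Lemma \ref{exc}, exceptional sequences contribute $O(\Delta\M(\s))$ both to the mean of $Q_z(\chi_D)$ and to $\E\,Q_z(\X)$. They also contribute $O(\Delta\M(\s))$ to $\E(L(1,\X)^z)$. This follows from Lemma \ref{exc} and the Cauchy--Schwarz inequality, because Lemma \ref{model} gives $\M(2\s)^{1/2}\ll q^{n/20}e^{O(cn)}\M(\s)$.

Write $S(z)=|\hn|^{-1}\sum_{D\notin\mathcal{E}_n}L(1,\chi_D)^z$. Applying Lemma \ref{orth} to $Q_z$, and then \eqref{approx} on both sides, we get
\[
S(z)=\M(z)+O\big(\Delta\M(\s)+\Delta S(\s)\big).
\]
The case $z=\s$ shows that $S(\s)\ll\M(\s)$. Taking $c\le\theta/30$ completes the proof. \qed

\section{Character sums beyond the Riemann Hypothesis}\label{beyond}

Call $e$ \emph{unbalanced} if $\min(N_+(e),N_-(e))\le c_rq^e$. We show that this property propagates along arithmetic progressions.

\begin{pro}\label{step}
Assume \eqref{hyp}. If $d,d+j,\dots,d+(r-1)j$ are unbalanced, then so is $d+rj$.
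\end{pro}

\begin{proof}[Proof of Theorem \ref{sums}]
Condition \eqref{hyp} persists when $d$ increases. So if the theorem failed, Proposition \ref{step} would make $d+sj$ unbalanced for every $s\ge0$. But $N_\pm(e)\sim q^e/2$ as $e\to\infty$, by \eqref{weil}.
\end{proof}

Here is the idea behind Proposition \ref{step}. We cut the equation $x^{q^e}=x$ into $r$ equations $x_{l+1}=x_l^{K}$ on $(\mathbb{P}^1)^r$. The quadratic character of $D(x)$ is then the sign acquired by $\sqrt{D}$ on going once round these equations. Each equation is given a short and a long version, so that $2^r$ finite sets arise. A vanishing theorem shows that if the sign is nearly constant on $2^r-1$ of them, then it is nearly constant on the last.

The roots of $D$ and the points with the wrong sign are removed by an auxiliary function, found by counting coefficients as in the method of Stepanov and Bombieri \cite{Bo}. The principle that a Lefschetz theorem tolerates a few singular points is familiar from Nori's work \cite{No}.

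\subsection{Tools for proving Proposition \ref{step}}
Let $\Omega\supset\overline{\F}_q$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. Let $\mathbf{P}=(\mathbb{P}^1)^r$ over $\Omega$. Its Berkovich space $\mathbf{P}^\an$ is compact and Hausdorff. We use the \'etale cohomology of \cite{Be} with coefficients in $\F_2$, so that signs can be ignored.

Fix a resolution of $\F_2$ by injective \'etale sheaves of $\F_2$-modules on $\mathbf{P}^\an$. Restricting it to open subsets gives a complex $\mathcal{I}^\bullet$ of flabby sheaves on the topological space $\mathbf{P}^\an$. For a locally closed subset $Y$, let $C_c(Y)=\Gamma_c(Y,\mathcal{I}^\bullet|_Y)$, with cohomology $H^i_c(Y)$. The stalks of $\mathcal{I}^\bullet$ compute the Galois cohomology of the completed residue fields \cite[\S4.2]{Be}. Hence $H_c^i(Y)$ is the usual \'etale cohomology with compact support when $Y$ is open in an analytic subvariety.

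The first lemma is an analogue of a theorem on Runge pairs \cite{AN}.

\begin{lem}\label{vanish}
Let $V\subset\mathbf{P}$ be a smooth affine locally closed subvariety of pure dimension $s$. Let $\Psi$ be a regular function on $V$, and $A=\{\xi\in V^\an:|\Psi(\xi)|\ge1\}$. Then $H^i_c(A)=0$ for $i<s$.
\end{lem}

\begin{proof}
View $\Psi$ as an affine morphism from $V$ to the affine line $\mathbf{A}^1$, and put $\mathcal{F}^b=R^b\Psi_!\F_2$. By Artin's theorem, $R\Psi_!$ is left exact for the perverse $t$-structure \cite[Corollaire 4.1.2]{BBD}. Applied to $\F_2[s]$, this says that $\mathcal{F}^b=0$ for $b<s-1$, and that $\mathcal{F}=\mathcal{F}^{s-1}$ has no non-zero sections with finite support.

The functors $R^b\Psi_!$ commute with analytification \cite[\S7.1]{Be}. Apply the Leray formula \cite[\S5.2]{Be} over the analytic line and over the open unit disc, and take the cone. With $B=\{|t|\ge1\}$, this gives a spectral sequence
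\[
H^a_c\big(B,(\mathcal{F}^b)^\an\big)\Longrightarrow H_c^{a+b}(A).
\]
It remains to show that a section of $\mathcal{F}^\an$ over $B$ with compact support is zero.

The sheaf $\mathcal{F}$ is locally constant outside a finite set $S\subset\Omega$. The space $B\setminus S$ is connected and the section vanishes near $\infty$, so it vanishes on $B\setminus S$. Since $\mathcal{F}$ has no sections with finite support, it embeds in $\pi_*\F_2^N$, where $\pi$ is a finite cover of $\mathbf{A}^1$ by a smooth curve that trivializes $\mathcal{F}$ generically. The sheaf $\pi^\an_*\F_2^N$ has no non-zero local sections supported at points of $\Omega$, so neither has $\mathcal{F}^\an$. Each point of $S\cap B$ is interior to $B$, so the section vanishes there too.
\end{proof}

Indices are now taken modulo $r$, and $[r]=\{1,\dots,r\}$. Let $Y_1,\dots,Y_r$ be closed subsets of a locally closed set $Y$. For $J\subset[r]$ put $Y_J=\bigcap_{l\in J}Y_l$, with $Y_\emptyset=Y$. Let $C(Y;Y_\bullet)$ be the total complex of the \v{C}ech double complex $\bigoplus_JC_c(Y_J)$, in which $J$ has degree $|J|$. The natural map
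\begin{equation}\label{cech}
C_c\Big(Y\setminus\bigcup_lY_l\Big)\longrightarrow C(Y;Y_\bullet)
\end{equation}
is a quasi-isomorphism. Indeed, the corresponding sequence of sheaves is exact on stalks, and its terms are $c$-soft.

A locally constant function $Y_{[r]}\to\F_2$ with compact support is a cocycle of degree $r$ in $C(Y;Y_\bullet)$. We call it \emph{null} if it is a coboundary. Put
\[
\mathcal{C}_i=Y_{[r]\setminus\{i\}},\qquad \mathcal{S}_i=Y_{[r]\setminus\{i,i+1\}},
\]
so that $\mathcal{C}_i\subset\mathcal{S}_{i-1}\cap\mathcal{S}_i$.

\begin{lem}\label{holonomy}
Let $Y$ be compact.
\begin{enumerate}[\upshape(a)]
\item The restriction to $Y_{[r]}$ of a locally constant function $\mathcal{C}_i\to\F_2$ is null.
\item For each $i$, let $\mathcal{T}_i$ be an \'etale double cover of a neighbourhood of $\mathcal{S}_i$, and let $\iota_i:\mathcal{T}_{i-1}\to\mathcal{T}_i$ be an isomorphism over a neighbourhood of $\mathcal{C}_i$. Let $\varphi:Y_{[r]}\to\F_2$ be $0$ where $\iota_r\circ\dots\circ\iota_1$ is the identity, and $1$ elsewhere. Then $\varphi$ is null.
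\end{enumerate}
\end{lem}

\begin{proof}
In (a) the restriction is the coboundary of the function itself.

In (b), each $\mathcal{T}_i$ is an $\F_2$-torsor. The induced torsor under the degree $0$ term of the injective resolution has a section $\tau_i$. Its differential $u_i=d\tau_i$ is a $1$-cocycle in $C_c(\mathcal{S}_i)$. Write $\iota_i(\tau_{i-1})=\tau_i+v_i$, with $v_i$ a $0$-cochain in $C_c(\mathcal{C}_i)$. Then $dv_i=u_{i-1}+u_i$ on $\mathcal{C}_i$, and $\sum_iv_i=\varphi$ on $Y_{[r]}$. So $\varphi$ is the total differential of $\sum_i(u_i+v_i)$.
\end{proof}

Finally we fix some metric notation. On the projective line over a valued extension of $\Omega$ we use the ultrametric
\[
\dist(a,b)=\frac{|a-b|}{\max(1,|a|)\max(1,|b|)},\qquad \dist(a,\infty)=\frac1{\max(1,|a|)}.
\]
It satisfies $\dist(a^q,b^q)=\dist(a,b)^q$, and distinct points of $\mathbb{P}^1(\overline{\F}_q)$ are at distance $1$.

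A polynomial $G\in\overline{\F}_q[x_1,\dots,x_r]$ with $\deg_{x_l}G\le b_l$ may be viewed as a form of multidegree $(b_l)$ on $\mathbf{P}$. Its norm
\[
\|G\|=|G|\Big/\prod_l\max(1,|x_l|)^{b_l}
\]
is a continuous function from $\mathbf{P}^\an$ to $[0,1]$, and is multiplicative in $G$. Fix $0<\rho<1$. If the form $G$ vanishes at $a\in\mathbf{P}(\overline{\F}_q)$, then $\|G\|\le\rho$ wherever $\dist(x_l,a_l)\le\rho$ for all $l$ with $b_l>0$.

\subsection{The auxiliary function}
Assume the hypotheses of Proposition \ref{step}. Choose powers $K_1,\dots,K_r$ of $q$, each at least $q^{\lfloor d/r\rfloor}$, with product $q^d$. Put $K_l'=q^jK_l$ and
\[
H_l=x_{l+1}-x_l^{K_l},\qquad H_l'=x_{l+1}-x_l^{K_l'}.
\]
Thus $\|H_l\|=\dist(x_{l+1},x_l^{K_l})$. For $I\subset[r]$, let $K_l^I$ be $K_l'$ if $l\in I$ and $K_l$ otherwise, and let
\[
Z_I=\big\{x\in\mathbf{P}(\overline{\F}_q):x_{l+1}=x_l^{K_l^I}\text{ for all }l\big\},\qquad q_I=q^{d+|I|j}.
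\]
Each coordinate identifies $Z_I$ with $\mathbb{P}^1(\F_{q_I})$. Let $\Theta$ consist of $\infty$ and the $n$ roots of $D$. For $a\in Z_I$ with $a_1\notin\Theta$, define $\varphi_I(a)\in\F_2$ by
\[
(-1)^{\varphi_I(a)}=D(a_1)^{(q_I-1)/2}.
\]
The coordinates of $a$ are conjugate over $\F_q$, so any of them gives the same value.

\smallskip
\emph{The roots of $D$.} Fix $i$. Consider the points, in the $r-1$ coordinates other than $x_{i+1}$, which satisfy
\begin{equation}\label{rootpoints}
x_{i+2}\in\Theta,\qquad x_{l+1}\in\{x_l^{K_l},x_l^{K_l'}\}\quad(l\ne i,i+1).
\end{equation}
There are at most $2^{r-2}(n+1)$ of them. So some non-zero form $G_i$, of degree $\lfloor2(n+1)^{1/(r-1)}\rfloor$ in each of these coordinates, vanishes at them all. Put
\[
G_0=\prod_{i=1}^rG_i\cdot\prod_{l=1}^r\big(x_l^{q^j}-x_l\big),
\]
where $x_l^{q^j}-x_l$ is viewed as a form of degree $q^j+1$. By \eqref{hyp}, the form $G_0$ has degree at most $K_l/(4r)$ in $x_l$.

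\smallskip
\emph{The points with the wrong sign.} Let $I\ne[r]$. Since $d+|I|j$ is unbalanced, there is $\epsilon_I\in\F_2$ such that $\varphi_I(a)=\epsilon_I+1$ for at most $c_rq_I$ points $a\in Z_I$. Put $\kappa=1/(2^{r+3}r)$. There are more than $\kappa^rq_I=c_rq_I$ monomials of degree at most $\kappa K_l^I$ in each $x_l$. Hence some non-zero polynomial $G_I$, with
\[
\deg_{x_l}G_I\le\kappa K_l^I\qquad(l\in[r]),
\]
vanishes at all these points.

Fix an integer $m$ so large that $\mu=2rm$ satisfies $2\kappa\mu\ge q^j$. We claim that there is a polynomial $R_I$ with
\begin{equation}\label{RI}
R_I\equiv G_I^{\mu}\pmod{(H_l':l\in I)},\qquad\deg_{x_l}R_I\le2\kappa\mu K_l\quad(l\in[r]).
\end{equation}
To see this, pick $l_0\notin I$ and treat $l=l_0+1,\dots,l_0+r-1$ in turn. If $l\in I$, replace $x_l^{K_l'}$ by $x_{l+1}$ as often as possible. By induction, the degree in $x_l$ just before this step is at most $\kappa\mu K_l^I+2\kappa\mu\le2\kappa\mu K_l^I$, so the step raises the degree in $x_{l+1}$ by at most $2\kappa\mu$. At the end, the degree in $x_l$ is at most $2\kappa\mu K_l$ if $l\notin I$, and is less than $K_l'\le2\kappa\mu K_l$ if $l\in I$. This proves the claim.

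\smallskip
\emph{The function.} Define
\[
\Gamma=G_0^\mu\prod_{I\ne[r]}R_I,\qquad \Psi=\frac{\Gamma}{(H_1\cdots H_r)^m},\qquad \mathcal{U}=\mathbf{P}\setminus\{H_1\cdots H_r=0\}.
\]
The form $H_1\cdots H_r$ has degree $K_l+1>0$ in each $x_l$, so $\mathcal{U}$ is affine. The degree of $\Gamma$ in $x_l$ is at most
\[
\mu K_l\Big(\frac1{4r}+2^{r+1}\kappa\Big)=mK_l,
\]
so $\Psi$ is regular on $\mathcal{U}$, and $|\Psi|\le\|\Gamma\|/\|H_1\cdots H_r\|^m$.

\begin{lem}\label{zeros}
$\Gamma$ vanishes at no more than $c_rq^{d+rj}$ finite points of $Z_{[r]}$.
\end{lem}

\begin{proof}
By \eqref{RI}, each such point is a zero of one of the $2^r$ polynomials $G_0$ and $G_I$ ($I\ne[r]$). Each of these is non-zero, has degree less than $K_l'$ in every $x_l$, and has degree less than $K_{l_0}$ in some $x_{l_0}$. Substitute
\[
x_{l_0+1}=x,\quad x_{l_0+2}=x^{K'_{l_0+1}},\quad\dots,\quad x_{l_0}=x^{q^{d+rj}/K'_{l_0}}.
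\]
Distinct monomials become distinct powers of $x$. We get a non-zero polynomial in $x$ of degree less than $q^{d+rj}K_{l_0}/K_{l_0}'=q^{-j}q^{d+rj}$. The lemma follows since $2^rq^{-j}\le c_r$.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
Let
\begin{gather*}
A=\{\xi\in\mathcal{U}^\an:|\Psi(\xi)|\ge1\},\\
Y=\{\xi\in A:\|H_l\|\ge\rho\text{ for all }l\},\qquad Y^\circ=\{\xi\in A:\|H_l\|>\rho\text{ for all }l\}.
\end{gather*}
Then $Y$ is compact, and $Y^\circ$ is open in both $Y$ and $A$. On $Y$ we have $\|\Gamma\|\ge\rho^{rm}>\rho^\mu$. Therefore
\begin{equation}\label{large}
\|G_0\|>\rho\quad\text{and}\quad\|R_I\|>\rho^\mu\quad(I\ne[r])\qquad\text{on }Y.
\end{equation}

Let $Z^*$ be the set of finite points of $Z_{[r]}$ at which $\Gamma\ne0$. At such a point no coordinate lies in $\F_{q^j}$, so no $H_l$ vanishes. Non-zero elements of $\overline{\F}_q$ have absolute value $1$, and the infinite point of $Z_{[r]}$ is not in $\mathcal{U}$. Hence
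\[
Z^*=Z_{[r]}\cap Y^\circ=Z_{[r]}\cap Y=Z_{[r]}\cap A.
\]
By Lemma \ref{zeros}, it is enough to show that $\varphi_{[r]}$ is defined and constant on $Z^*$.

\smallskip
\emph{Step 1: the closed sets.} Put
\[
Y_l=\{\xi\in Y:\|H_l\|=\rho\}\cup\{\xi\in Y:H_l'=0\}.
\]
The two closed sets on the right are disjoint. Indeed, at a common point we would have $\|x_{l+1}^{q^j}-x_{l+1}\|=\dist(x_{l+1}^{q^j},x_l^{K_l'})=\rho^{q^j}$, against \eqref{large}. For $\xi\in Y_J$, call $I=\{l\in J:H_l'(\xi)=0\}$ the \emph{type} of $\xi$. The type is locally constant on $Y_J$, and at a point of type $I$
\begin{equation}\label{near}
\dist\big(x_{l+1},x_l^{K_l^I}\big)\le\rho\qquad(l\in J).
\end{equation}

\emph{Step 2: the double covers.} We claim that
\begin{equation}\label{far}
\dist(x_{i+2},\vartheta)>\rho\quad\text{on }\mathcal{S}_i,\qquad\text{for all }\vartheta\in\Theta.
\end{equation}
Otherwise, by \eqref{near}, the coordinates other than $x_{i+1}$ would lie within $\rho$ of one of the points \eqref{rootpoints}. This would give $\|G_i\|\le\rho$, against \eqref{large}. So the equation $y^2=D(x_{i+2})$ defines an \'etale double cover $\mathcal{T}_i$ of a neighbourhood of $\mathcal{S}_i$.

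At a point of $\mathcal{C}_i$ of type $I$, write $K=K^I_{i+1}$, $b=x_{i+2}$ and $b'=x_{i+1}^K$. By \eqref{near} and \eqref{far}, $\dist(b,b')\le\rho$ and $\dist(b',\infty)=\dist(b,\infty)$. For every root $\vartheta$ of $D$,
\[
\Big|\frac{b'-\vartheta}{b-\vartheta}-1\Big|=\frac{\dist(b,b')}{\dist(b,\vartheta)\dist(b,\infty)}<1,
\]
because one factor of the denominator equals $1$ and the other exceeds $\rho$. Also $D(b')=D(x_{i+1})^K$, as $D$ has coefficients in $\F_q$. Hence $|D(x_{i+2})/D(x_{i+1})^K-1|<1$. This is an open condition, and since $q$ is odd the binomial series gives a square root of the quotient. As $K$ is odd,
\[
\iota_i:\ y\longmapsto y^K\Big(\frac{D(x_{i+2})}{D(x_{i+1})^K}\Big)^{1/2}
\]
is an isomorphism $\mathcal{T}_{i-1}\to\mathcal{T}_i$ over a neighbourhood of $\mathcal{C}_i$. Here we take disjoint neighbourhoods for the different types. Let $\varphi$ be the null function given by Lemma \ref{holonomy}(b).

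\smallskip
\emph{Step 3: computing $\varphi$.} Let $\xi\in Y_{[r]}$ have type $I$. By \eqref{near}, $\dist(x_1,x_1^{q_I})\le\rho$. So the reduction of $x_1$ is a point $a_1\in\mathbb{P}^1(\F_{q_I})$. Since $\dist(x_1^{q_I},a_1)=\dist(x_1,a_1)^{q_I}$, we get $\dist(x_1,a_1)=\dist(x_1,x_1^{q_I})\le\rho$. By \eqref{near} again, all coordinates of $\xi$ are within $\rho$ of those of a point $a\in Z_I$. Moreover $a_1\notin\Theta$, by \eqref{far}.

Modulo the maximal ideal, $\iota_r\circ\dots\circ\iota_1$ sends $y$ to $y^{q_I}=(-1)^{\varphi_I(a)}y$. Hence $\varphi(\xi)=\varphi_I(a)$. If $I\ne[r]$, then $R_I(\xi)=G_I(\xi)^\mu$ by \eqref{RI}. So \eqref{large} forces $G_I(a)\ne0$, and thus $\varphi(\xi)=\epsilon_I$.

Put $\epsilon_{[r]}=\sum_{I\ne[r]}\epsilon_I$. The function $I\mapsto\epsilon_I$ takes the value $1$ at an even number of vertices of the cube of subsets of $[r]$. It is therefore a sum of indicator functions of edges $\{I,I\cup\{i\}\}$, with $i\notin I$. As a function on $Y_{[r]}$, the indicator of such an edge is the restriction of the indicator of the points of type $I$ in $\mathcal{C}_i$. So it is null, by Lemma \ref{holonomy}(a). Adding these functions to $\varphi$, we find that
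\[
\varphi^*=\begin{cases}\varphi_{[r]}+\epsilon_{[r]}&\text{on }Z^*,\\ 0&\text{on }Y_{[r]}\setminus Z^*\end{cases}
\]
is null in $C(Y;Y_\bullet)$.

\smallskip
\emph{Step 4: the vanishing theorem.} Let $A_l=A\cap\{H_l'=0\}$, and put $Y_l^\circ=Y^\circ\cap A_l=Y^\circ\cap Y_l$. Extension by zero gives maps of complexes
\[
C(Y;Y_\bullet)\longleftarrow C(Y^\circ;Y^\circ_\bullet)\longrightarrow C(A;A_\bullet).
\]
The left one is a quasi-isomorphism by \eqref{cech}, since $Y\setminus\bigcup Y_l=Y^\circ\setminus\bigcup Y_l^\circ$. We have $Y^\circ_{[r]}=A_{[r]}=Z^*$, so $\varphi^*$ defines corresponding cocycles in all three complexes. It is null in the first, hence in the second, and hence in the third.

For $J\ne[r]$, the equations $H_l'=0$ ($l\in J$) express $|J|$ of the coordinates as powers of the others. They therefore cut out a copy of $(\mathbb{P}^1)^{r-|J|}$, whose intersection with $\mathcal{U}$ is smooth and affine. By Lemma \ref{vanish}, $H^b_c(A_J)=0$ for $b<r-|J|$. Now consider the spectral sequence of $C(A;A_\bullet)$, with
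\[
E_1^{a,b}=\bigoplus_{|J|=a}H^b_c(A_J).
\]
All terms of total degree $r-1$ vanish. So $E_1^{r,0}=H^0_c(Z^*)$ injects into the cohomology of $C(A;A_\bullet)$, and $\varphi^*=0$. Thus $\varphi_{[r]}$ is constant on $Z^*$, as required. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{nonres}}\label{proofs}

Note that $j=3r^2$ satisfies the first condition in \eqref{hyp} for all $q\ge3$ and $r\ge3$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\lfloor\log n\rfloor$. By \eqref{weil},
\[
\ln L(1,\chi_D)=-\sum_{\deg P\le k}\ln\Big(1-\frac{\chi_D(P)}{|P|}\Big)+\sum_{k<e\le2k}\frac{a_e}{eq^e}+O\Big(\frac1k\Big).
\]
Apply Theorem \ref{sums} with $r=3$ and $j=27$. Condition \eqref{hyp} holds for all $d\ge3k/2+O(1)$. From that point on, among any $81$ consecutive integers $e$, at least $27$ satisfy $|a_e|\le(1-2c_3)q^e$. For all other $e$ we use $|a_e|\le q^e$. This gives
\[
\sum_{k<e\le2k}\frac{|a_e|}{eq^e}\le\ln\lambda+O\Big(\frac1k\Big),\qquad\lambda=2\Big(\frac34\Big)^{2c_3/3}<2.
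\]
Now apply Lemma \ref{model} with $m=k$. For real $\s\ll n$ and every $D\in\hn$,
\[
L(1,\chi_D)^\s\le\lambda^{|\s|}V_k(\s)e^{O(n/k)}\le\lambda^{|\s|}\M(\s)e^{O(n/k)}.
\]
Choose absolute constants $\delta,\varepsilon>0$ with $(1+\delta)\ln\lambda/\ln4\le1/2-3\varepsilon$. For $\s=\re z$ in the stated range we have $\lambda^{|\s|}\le q^{(1/2-3\varepsilon)n}$. Hence the set $\mathcal{E}_n$ contributes $O(q^{-\varepsilon n}\M(\s))$ to the left side of \eqref{formula}. The theorem follows from Theorem \ref{range}(i), after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonres}]
Take
\[
r=\big\lceil(\log n)^{1/4}\big\rceil,\qquad j=3r^2,\qquad d=r\Big\lceil\frac{\log(n+1)}{r-1}+\log(16r^2)\Big\rceil.
\]
For $n$ large we have $r\ge3$ and $q^j\le n^{1/(r-1)}$, so \eqref{hyp} holds. Theorem \ref{sums} gives an integer $e$ with
\[
\log n\le e\le d+rj=\log n+O\big((\log n)^{3/4}\big)
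\]
and $N_\pm(e)>c_rq^e\ge q^{e-j}>2q^{e/2}$. At most $2q^{e/2}$ elements of $\F_{q^e}$ have degree less than $e$ over $\F_q$. So for each sign, some $x$ counted by $N_\pm(e)$ has degree exactly $e$. Its minimal polynomial $P_\pm$ satisfies $\chi_D(P_\pm)=\pm1$.
\end{proof}

\section{Optimality: proof of Theorem \ref{range}(ii) and (iii)}\label{optimal}

\begin{proof}[Proof of Theorem \ref{range}\textup{(ii)}]
Let $S(z)$ be the left side of \eqref{formula} with an arbitrary set omitted. For real $\s$ the terms are positive, so $S(2\s)\le q^nS(\s)^2$.

In the model, $E_P(2\s)\ge E_P(\s)^2$ for every $P$. If $|P|\le\s$, the variable $(1-\X(P)/|P|)^{-\s}$ takes its largest value with probability between $1/3$ and $1/2$, and that value is at least twice each of the others. Its variance is then $\gg E_P(\s)^2$. Hence, for large $\s$ and some $c'=c'(q)>0$,
\[
\M(2\s)\ge\M(\s)^2\exp(c'\s/\log\s).
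\]
For $\s=\frac12Cn\log n$ with $C$ large, the last factor exceeds $q^{2n}$. So \eqref{formula} cannot hold at both $\s$ and $2\s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}\textup{(iii)}]
By \eqref{mertens} and \eqref{M}, the bounds \eqref{conj} are equivalent to the statement that
\begin{equation}\label{equiv}
L(1,\chi_D)^\s\le V_M(\s)\exp\big(O(|\s|/\log n)\big)\qquad(D\in\hn)
\end{equation}
for all real $\s$. By homogeneity, it is enough to have this for one positive and one negative $\s$.

Suppose that \eqref{equiv} holds. For $|\s|\le cn\log n$, Lemma \ref{model} gives $L(1,\chi_D)^\s\ll q^{n/20}e^{O(cn)}\M(\s)$. With $\varepsilon=1/10$ and $c$ small, the set $\mathcal{E}_n$ then contributes $O(q^{-n/4}\M(\s))$ to the left side of \eqref{formula}. So part (i) gives \eqref{formula} for the complete family.

Conversely, suppose that \eqref{formula} holds at $\s=\pm cn\log n$. Keeping a single term and using Lemma \ref{model}, we get
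\[
L(1,\chi_D)^\s\ll q^n\M(\s)\le V_M(\s)e^{O(n)},
\]
which is \eqref{equiv}.
\end{proof}

Finally, we verify that the main term in Corollary \ref{nonres} is sharp for every odd $q$. The polynomial $Q(w)=\prod_{\deg P\le M}\frac12(w(P)+w(P)^2)$ has norm $1$ and weight $O(nM)$, and $\E\,Q(\X)\ge3^{-\Pi_q(M)}\ge q^{-n/20}$. By Lemma \ref{orth}, $Q(\chi_D)\ne0$ for some $D\in\hn$. For this $D$ we have $\chi_D(P)=1$ whenever $\deg P\le M=\log n+\log_2n+O(1)$.

\end{document}
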